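\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\id}{\mathit{id}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Superlinear-divergent geodesics and random walks without pivoting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the central limit theorem of Chawla, Choi, He and Rafi for groups that contain a superlinear-divergent quasi-geodesic. Their alignment theory and pivotal times are replaced by a stopping time inequality for Gromov products that holds in every group. The proof also shows that the drift and the variance are positive.
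\end{abstract}

\maketitle

\section{Introduction}

A sum of $n$ i.i.d.\ real random variables with finite variance has Gaussian fluctuations of order $\sqrt n$. Going back to Furstenberg and Kesten \cite{FK}, one asks how much of this survives for a product
\[
Z_n=g_1\cdots g_n
\]
of independent elements of a non-commutative group $G$, all with the same law $\mu$. When $G$ is finitely generated, the natural quantity to study is the word length $d(\id,Z_n)$.

Central limit theorems for the word length are known under several forms of negative curvature. Benoist and Quint \cite{BQ} treated hyperbolic groups, Mathieu and Sisto \cite{MS} acylindrically hyperbolic groups, and Choi \cite{Choi} groups with strongly contracting elements. Seeking a theory that is stable under quasi-isometries, Goldsborough and Sisto \cite{GS} introduced superlinear-divergent elements of groups acting on hyperbolic spaces. Chawla, Choi, He and Rafi \cite{CCHR} then dispensed with the action, and assumed only that the Cayley graph contains a superlinear-divergent quasi-geodesic (Definition~\ref{dfn:div}). The purpose of this paper is to give a simpler proof of their theorem.

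\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated group of exponential growth containing a superlinear-divergent quasi-geodesic $\gamma:\Z\to G$. Let $(Z_n)$ be a simple random walk on $G$ or, more generally, a random walk whose step law $\mu$ has finite $p$-th moment for some $p>2$ and has support generating $G$ as a semigroup. Then there are constants $\lambda,\sigma>0$ such that
\[
\frac{d(\id,Z_n)-\lambda n}{\sigma\sqrt n}\to\mathcal N(0,1)\quad\text{in distribution}.
\]
\end{theorem}

This covers both Theorem~1 of \cite{CCHR}, where $\lambda,\sigma\ge0$, and its extension to finite $p$-th moment in Section~4 of that paper. One may replace $d(\id,Z_n)$ by $d(o,Z_no)$ for any basepoint $o$ in the Cayley graph, since the difference is bounded.

The only earlier proof that we know is the one in \cite{CCHR}. It develops a local-to-global principle for chains of aligned segments, and uses it to run Gou\"ezel's pivotal time construction \cite{Gou}. The aim of that machinery is to show that a large Gromov product is \emph{very} unlikely. Our main observation is that it suffices to bound its probability by $1/3$. In any group, such a bound improves itself to an exponential tail (Proposition~\ref{prop:stop}). To reach $1/3$ we need to look at only one segment of $\gamma$ along the sample path, so we never compare two translates of $\gamma$.

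Several ingredients are adapted from earlier work. From \cite{CCHR} we take the idea of waiting for the walk to spell a segment of $\gamma$ of logarithmic length, flanked by linkage words that are found by a growth count. Lemma~\ref{lem:cross} is a weak form of \cite[Lemma 2.6]{CCHR}, and Lemma~\ref{lem:count} takes over the role of \cite[Lemma 3.5]{CCHR}. Lemma~\ref{lem:glue} is akin to the Schottky sets of \cite{BMSS} and the extension lemmas of \cite{Yang,DY}. Proposition~\ref{prop:stop} transplants the classical arguments of Ottaviani and Hoffmann-J{\o}rgensen (see \cite[Chapter 6]{LT}, and \cite{KR} for metric semigroups) from norms to Gromov products. In hyperbolic spaces, the Markov property is used in a related way to show that shadows decay exponentially \cite{MT}. The passage from a deviation inequality to a non-degenerate Gaussian limit follows the strategy of \cite{MS}. None of these results is assumed here. Beyond elementary probability, we use only the classical central limit theorem and its local form for binomial variables.

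\subsection*{Outline of the paper}
Section~\ref{sec:div} contains the one consequence of superlinear divergence that we need. In Section~\ref{sec:link} we use it to construct a short random word that usually prevents cancellation between two given elements. In Section~\ref{sec:prob} we prove the stopping time inequality, deduce a deviation inequality and the central limit theorem, and finally check that $\lambda$ and $\sigma$ are positive.

\section{Superlinear divergence}\label{sec:div}

Let $X$ be a Cayley graph of $G$ with word metric $d$. We write $|g|=d(\id,g)$ and $\B(r)=\{g\in G:|g|\le r\}$, and we identify a quasi-geodesic with its image.

\begin{definition}[\cite{GS,CCHR}]\label{dfn:div}
A quasi-geodesic $\gamma:\Z\to G$ is \emph{superlinear-divergent} if there are a map $\pi:X\to\gamma$, constants $A,B,\theta>0$ and a function $f$ with $f(r)/r\to\infty$ such that:
\begin{enumerate}
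\item $d(\pi(x),\pi(y))\le Ad(x,y)+B$ for $x,y\in X$, and $d(\pi(z),z)\le B$ for $z\in\gamma$;
\item a path that avoids the $r$-neighborhood of $\gamma$, and whose endpoints have projections more than $\theta$ apart, has length at least $f(r)$.
\end{enumerate}
\end{definition}

Fix such a $\gamma$. For each $x\in G$ choose an integer $h(x)$, the \emph{height} of $x$, with $\gamma(h(x))=\pi(x)$. Since $\gamma$ is a quasi-geodesic and distinct vertices are at distance at least $1$, there is an integer $C\ge2$ such that
\begin{equation}\label{eq:lip}
d(\gamma(s),\gamma(t))\le C|s-t|,\qquad |h(x)-h(y)|\le Cd(x,y),\qquad |h(\gamma(t))-t|\le C
\end{equation}
for all $s,t\in\Z$ and $x,y\in G$. Moreover, for any fixed $M$ we have $f(r-1)>Mr$ once $r$ is large. So after enlarging $C$ we also have:
\begin{itemize}
\item[(D)] For every $M$ and all sufficiently large $r$, the heights of the endpoints of an edge path of length at most $Mr$, lying at distance $r$ from $\gamma$, differ by at most $C$.
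\end{itemize}
These are the only properties of $\gamma$ that we use. They persist, with a different $C$, when the generating set is changed.

The next lemma says that a geodesic cannot gain much height while staying away from $\gamma$, unless it is extremely long.

\begin{lem}\label{lem:cross}
Let $0<\delta\le1/C$. The following holds for all sufficiently large integers $L$. Let $t\in\Z$, and let $\eta$ be a geodesic of length at most $e^{L/\delta}$ that joins a vertex of height at most $t$ to a vertex of height at least $t+L$. Then there are a vertex $z\in\eta$ and an integer $u$ with
\[
t\le h(z)\le t+L,\qquad d(z,\gamma(u))\le\delta L,\qquad |u-t|\le3L.
\]
In particular, $d(z,\gamma(t))\le4CL$.
\end{lem}

\begin{proof}
The height changes by at most $C$ along an edge. So $\eta$ has a subsegment $\eta'$ whose vertices have heights in $[t,t+L]$, and whose endpoints differ in height by at least $L-2C$. If $z$ is a vertex of $\eta'$ and $\gamma(u)$ is a point of $\gamma$ nearest to $z$, then \eqref{eq:lip} gives
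\begin{equation}\label{eq:near}
|u-t|\le Cd(z,\gamma)+C+L.
\end{equation}
It therefore suffices to find a vertex $z\in\eta'$ with $d(z,\gamma)\le\delta L$. Suppose there is none. With $K=4C^2/\delta$, it then follows from \eqref{eq:near} that every vertex $z\in\eta'$ satisfies
\[
d(z,\gamma(t))\le d(z,\gamma)+C|u-t|\le Kd(z,\gamma).
\]
Number the vertices $z_i$ of $\eta'$ by consecutive integers, so that $z_0$ is a vertex of $\eta'$ nearest to $\gamma(t)$. As $\eta'$ is a geodesic,
\begin{equation}\label{eq:cone}
|i|=d(z_0,z_i)\le2d(z_i,\gamma(t))\le2Kd(z_i,\gamma).
\end{equation}

Fix an integer $M\ge e^{4C/\delta}$ and cut $\eta'$ at the indices $\pm M,\pm M^2,\pm M^3,\dots$. This produces at most $1+L/(2C)$ pieces. Consider one of them, and let $r>\delta L$ be its distance from $\gamma$. We claim that its length is at most $2KMr$. The piece containing $z_0$ has length at most $2M$. Any other piece has $M^j\le|i|\le M^{j+1}$ for some $j$, and then $M^j\le2Kr$ by \eqref{eq:cone}. This proves the claim.

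By (D), when $L$ is large the endpoints of each piece differ in height by at most $C$. Summing over the pieces gives $L-2C\le C+L/2$, which is false for $L>6C$.
\end{proof}

\section{Linkage}\label{sec:link}

In the next two lemmas, $\delta\in(0,1/C]$ is fixed and $L$ is a sufficiently large integer. Given $t\in\Z$ and $y\in G$, call an element $b\in\B(L/C)$ \emph{bad for $(t,y)$} if
\[
|h(\gamma(t)by)-t|\ge3L.
\]

\begin{lem}\label{lem:count}
If $|y|\le e^{L/\delta}$, then at most $L^3\,\#\B(\delta L)$ elements are bad for $(t,y)$.
\end{lem}

\begin{proof}
Fix a geodesic $[\id,y]$, and let $b$ be bad. The translate $\gamma(t)b[\id,y]$ starts at a height within $L+C\le2L$ of $t$, and ends at a height at least $3L$ away from $t$. Apply Lemma~\ref{lem:cross} to it, with $t+2L$ or $t-3L$ in place of $t$. We obtain a vertex $y'\in[\id,y]$ such that
\[
\gamma(t)\,b\,y'=\gamma(u)\,c,\qquad\text{where } |u-t|\le6L \text{ and } |c|\le\delta L.
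\]
This equation shows that $|y'|\le L/C+6CL+\delta L\le7CL$. It also determines $b$ from $u$, $y'$ and $c$. A vertex of $[\id,y]$ is determined by its length, so there are at most $(12L+1)(7CL+1)\,\#\B(\delta L)$ possibilities for $b$.
\end{proof}

Put $H=20C^2$ and $w=\gamma(0)^{-1}\gamma(HL)$.

\begin{lem}\label{lem:glue}
Let $|x|,|y|\le\frac13e^{L/\delta}$ and $a,b\in\B(L/C)$. If $a^{-1}$ is not bad for $(0,x^{-1})$ and $b$ is not bad for $(HL,y)$, then
\[
|x\,awb\,y|>|x|+|y|.
\]
\end{lem}

\begin{proof}
Let $P=\gamma(0)a^{-1}x^{-1}$ and $Q=\gamma(HL)by$. Then $d(P,Q)=|xawby|\le e^{L/\delta}$, and by assumption $h(P)<3L$ and $h(Q)>(H-3)L$. Lemma~\ref{lem:cross} with $t=3L$ gives a vertex $z$ on a geodesic $[P,Q]$ with
\[
h(z)\le4L,\qquad d(z,\gamma(0))\le7CL.
\]
The same lemma with $t=(H-4)L$ gives a vertex $z'$ on the subsegment $[z,Q]$ with
\[
h(z')\ge(H-4)L,\qquad d(z',\gamma(HL))\le8CL.
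\]
By \eqref{eq:lip} we have $d(z,z')\ge(H-8)L/C\ge(20C-4)L$. Hence
\begin{align*}
d(P,Q)&=d(P,z)+d(z,z')+d(z',Q)\\
&\ge(|x|-L-7CL)+(20C-4)L+(|y|-L-8CL)>|x|+|y|.\qedhere
\end{align*}
\end{proof}

From now on $\mu$ is as in Theorem~\ref{thm:main}, and $g_1,g_2,\dots$ are the increments of the walk. The following proposition is all that Section~\ref{sec:prob} needs from the geometry of $G$.

\begin{prop}\label{prop:link}
For every $\alpha>0$ and all sufficiently large $R$, there are a positive integer $\ell\le R^\alpha$ and a set $\mathcal W\subset G^\ell$ such that:
\begin{enumerate}
\item the event $(g_1,\dots,g_\ell)\in\mathcal W$ has probability at least $R^{-\alpha}$;
\item if $\xi$ has the law of $g_1\cdots g_\ell$ conditioned on this event, then $|\xi|\le R^\alpha$ and
\[
\Prob\big(|x\xi y|>|x|+|y|\big)\ge 9/10\qquad\text{for all }x,y\in\B(R).
\]
\end{enumerate}
\end{prop}

\begin{proof}
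There are a finite set $F\subset\operatorname{supp}\mu$ and a constant $D$ such that every $g\in G$ is a product of at most $D|g|$ elements of $F$. Fix one such spelling for each $g$. Sort the elements of $\B(L/C)$ by how many times each letter of $F$ occurs in their spelling, and let $S$ be a largest class. Then
\[
\#S\ge\frac{\#\B(L/C)}{(DL+1)^{\#F}},
\]
and the spellings of the elements of $S$ are rearrangements of one another. Since $G$ has exponential growth, for any sufficiently small $\delta$ we have
\begin{equation}\label{eq:few}
L^3\,\#\B(\delta L)\le\#S/20\qquad\text{for all large }L.
\end{equation}

Let $\mathcal W$ consist of the words obtained by concatenating the spellings of $a$, $w$ and $b$, for $a,b\in S$. These words have the same length $\ell\le D(1+CH)L$ and the same probability. This probability is at least $e^{-D'L}$, where $D'$ depends on neither $\delta$ nor $L$. Thus $\xi=awb$, with $a$ and $b$ independent and uniform on $S$.

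Now fix $\delta\le 1/C$ so small that \eqref{eq:few} holds and $2\delta D'<\alpha$, and take $L=\lceil2\delta\log R\rceil$. For large $R$ we have $e^{-D'L}\ge R^{-\alpha}$, which gives (1). Both $\ell$ and $|\xi|$ are $O(\log R)$. Finally $R\le\frac13e^{L/\delta}$, so by Lemma~\ref{lem:count} and \eqref{eq:few}, each of the two conditions on $a$ and $b$ in Lemma~\ref{lem:glue} fails with probability at most $1/20$. This gives (2).
\end{proof}

When we apply the proposition, we cut the sequence of increments into consecutive blocks of length $\ell$, and call a block a \emph{link} if it belongs to $\mathcal W$. The blocks are independent. So if we condition on the positions of the first $k$ links and on all increments outside them, the products of these $k$ links are independent copies of $\xi$.

\section{Probabilistic part}\label{sec:prob}

We set $Z_0=\id$ and write
\[
\Lambda_n=|g_1|+\dots+|g_n|,\qquad J_n=\max_{i\le n}|g_i|.
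\]
These quantities serve only to handle unbounded steps. For a simple random walk, $\Lambda_n\le n$ and $J_n\le1$.

\subsection{Stopping times}
The Gromov product $(x,y)_o=\frac12\big(d(o,x)+d(o,y)-d(x,y)\big)$ lies between $0$ and $\min\{d(o,x),d(o,y)\}$. Expanding the definition gives the identity
\[
(x,y)_o-(x,z)_o=(x,y)_z-(o,y)_z.
\]
Therefore, in any metric space,
\begin{equation}\label{eq:gromov}
(x,z)_o-(o,y)_z\ \le\ (x,y)_o\ \le\ (x,z)_o+(x,y)_z.
\end{equation}
The next proposition uses nothing else. It holds for every random walk on a countable group with a left-invariant metric.

\begin{prop}\label{prop:stop}
Let $R,s>0$, and suppose that
\begin{equation}\label{eq:third}
\Prob\big((x,Z_j)_{\id}>s\big)\le1/3\qquad\text{for all }x\in\B(2R)\text{ and }0\le j\le n.
\end{equation}
Then for all $x\in\B(R)$ and all integers $k\ge1$,
\[
\Prob\big((x,Z_n)_{\id}>k(2s+J_n)\ \text{ and }\ \Lambda_n\le R\big)\le2^{-k}.
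\]
\end{prop}

\begin{proof}
We first show that for every $x\in\B(2R)$,
\begin{equation}\label{eq:max}
\Prob\big(\text{some }j\le n\text{ has }(x,Z_j)_{\id}>2s\text{ and }|Z_j|\le2R\big)\le1/2.
\end{equation}
Let $T$ be the first such $j$, with $T=\infty$ if there is none. Condition on $T=j$ and on $g_1,\dots,g_j$. By \eqref{eq:third}, with conditional probability at least $2/3$ we have
\[
(\id,Z_n)_{Z_j}=(Z_j^{-1},g_{j+1}\cdots g_n)_{\id}\le s.
\]
In that case the left inequality in \eqref{eq:gromov} gives $(x,Z_n)_{\id}>s$. Using \eqref{eq:third} again, we get $\frac23\Prob(T<\infty)\le\frac13$, which is \eqref{eq:max}.

Now let $x\in\B(R)$ and $T_0=0$. Let $T_{i+1}$ be the first time $j$ with $T_i<j\le n$ such that
\[
(x,Z_j)_{Z_{T_i}}>2s\quad\text{and}\quad|Z_j|\le R,
\]
with $T_{i+1}=\infty$ if there is none. When $T_i$ is finite, translation by $Z_{T_i}^{-1}$ carries $\B(R)$ into $\B(2R)$. So by the Markov property and \eqref{eq:max}, the conditional probability that $T_{i+1}$ is also finite is at most $1/2$. Hence $\Prob(T_k<\infty)\le2^{-k}$.

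Suppose that $T_k=\infty$ and $\Lambda_n\le R$, so that $Z_0,\dots,Z_n\in\B(R)$. The finite $T_i$ cut $[0,n]$ into at most $k$ intervals $[t,t']$ with $t<t'$. On each of them $(x,Z_{t'-1})_{Z_t}\le2s$, and so $(x,Z_{t'})_{Z_t}\le2s+J_n$. Applying the right inequality in \eqref{eq:gromov} at each cut, we conclude that $(x,Z_n)_{\id}\le k(2s+J_n)$.
\end{proof}

\subsection{Random walks}
A single link is enough to verify \eqref{eq:third}.

\begin{lem}\label{lem:weak}
For every $\alpha>0$ and all sufficiently large $R$,
\[
\Prob\big((x,Z_j)_{\id}>R^\alpha\big)\le1/3\qquad\text{for all }x\in\B(R)\text{ and }0\le j\le R.
\]
\end{lem}

\begin{proof}
We may assume $\alpha<1$. Let $k=\lfloor R^{\alpha/2}\rfloor$. By Markov's inequality, outside an event of probability $o(1)$ we have $\Lambda_k\le R^\alpha$ and $\Lambda_j\le R^2/2$. Here $o(1)$ refers to $R\to\infty$ and is uniform in $x$ and $j$. If $j\le k$, then $(x,Z_j)_{\id}\le\Lambda_k$ and we are done.

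Let $j>k$. Apply Proposition~\ref{prop:link} with $R^2$ and $\alpha/10$ in place of $R$ and $\alpha$. The first $k$ increments contain at least $R^{\alpha/4}$ blocks, and each is a link with probability at least $R^{-\alpha/5}$. So with probability $1-o(1)$ one of them is a link. Write $Z_j=u\xi v$, where $\xi$ is the product of the first link, and $u$ and $v$ are the products of the increments before and after it.

Condition on the position of this link and on the increments outside it. This fixes $u$ and $v$. If $x^{-1}u$ and $v$ lie in $\B(R^2)$, as they do whenever $\Lambda_j\le R^2/2$, then with conditional probability at least $9/10$,
\[
d(x,Z_j)=|x^{-1}u\,\xi\,v|>|x^{-1}u|+|v|\ge|x|+|Z_j|-2|u|-|\xi|.
\]
This inequality implies $(x,Z_j)_{\id}\le|u|+|\xi|\le\Lambda_k$. Altogether, $(x,Z_j)_{\id}\le R^\alpha$ outside an event of probability $1/10+o(1)$.
\end{proof}

We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable, and $\|g_1\|_q$ for that of $|g_1|$.

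\begin{cor}\label{cor:dev}
There is a constant $K$ such that $\|(\id,Z_n)_{Z_m}\|_2\le Kn^{1/p}$ for all $0\le m\le n$.
\end{cor}

\begin{proof}
Let $\Gamma=(\id,Z_n)_{Z_m}=(Z_m^{-1},g_{m+1}\cdots g_n)_{\id}$. Since $\Gamma\le\Lambda_n$, we may assume that $n$ is large. Put $R=n^{p/(p-2)}$ and $s=n^{1/p}$. Lemma~\ref{lem:weak}, applied to $2R$ with $\alpha$ small, shows that \eqref{eq:third} holds. Condition on $Z_m$ and apply Proposition~\ref{prop:stop} to the remaining $n-m$ steps, with $x=Z_m^{-1}$. We find that
\[
Y=\frac{\Gamma\,1_{\{\Lambda_n\le R\}}}{2s+J_n}\qquad\text{satisfies}\qquad\Prob(Y>k)\le2^{-k}\quad(k\ge1).
\]
So each moment of $Y$ is bounded independently of $m$ and $n$. Also $\E J_n^p\le n\E|g_1|^p$. By H\"older's inequality with $1/q+1/p=1/2$,
\[
\|\Gamma\,1_{\{\Lambda_n\le R\}}\|_2\le\|Y\|_q\,\|2s+J_n\|_p=O(n^{1/p}).
\]
The remaining part is bounded, because
\[
\E\big[\Gamma^21_{\{\Lambda_n>R\}}\big]\le R^{2-p}\,\E\Lambda_n^p\le R^{2-p}n^p\,\E|g_1|^p=\E|g_1|^p.\qedhere
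\]
\end{proof}

\begin{prop}\label{prop:clt}
There are $\lambda,\sigma\ge0$ such that $\E|Z_n|=\lambda n+O(n^{1/p})$ and $(|Z_n|-\lambda n)/\sqrt n$ converges in distribution to $\mathcal N(0,\sigma^2)$.
\end{prop}

\begin{proof}
We use the identity
\begin{equation}\label{eq:defect}
|Z_n|=|Z_m|+d(Z_m,Z_n)-2(\id,Z_n)_{Z_m}.
\end{equation}
The function $\phi(n)=\E|Z_n|$ is subadditive, so $\phi(n)/n$ has a limit $\lambda$. By \eqref{eq:defect} and Corollary~\ref{cor:dev},
\[
0\le\frac{\phi(n)}{n}-\frac{\phi(2n)}{2n}\le2K(2n)^{1/p-1}.
\]
Summing along $n,2n,4n,\dots$ gives $\phi(n)=\lambda n+O(n^{1/p})$. As $p>2$, it remains to show that $W_n=(|Z_n|-\phi(n))/\sqrt n$ has a centered Gaussian limit. Let $\sigma_n=\|W_n\|_2$.

Fix $N\ge1$. Consider the i.i.d.\ variables $Y_i=d(Z_{(i-1)N},Z_{iN})$, and put
\[
E_k=Y_1+\dots+Y_k-|Z_{kN}|,\qquad v_k=\sqrt{\frac{\operatorname{Var}E_k}{kN}}.
\]
Note that $v_1=0$. If $k=k_1+k_2$, then \eqref{eq:defect} writes $E_k$ as the sum of $E_{k_1}$, an independent copy of $E_{k_2}$, and $2(\id,Z_{kN})_{Z_{k_1N}}$. The variances of the first two terms add, so Corollary~\ref{cor:dev} gives
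\[
v_k\le\max\{v_{k_1},v_{k_2}\}+2K(kN)^{1/p-1/2}.
\]
When $2^i<k\le2^{i+1}$ we can choose $k_1,k_2\le2^i$. By induction on $i$,
\[
\sup_kv_k\le\epsilon_N:=2K\sum_{i\ge0}(2^iN)^{1/p-1/2},
\]
and $\epsilon_N\to0$ as $N\to\infty$.

Let $k=\lfloor n/N\rfloor$ and $U_n=n^{-1/2}\sum_{i\le k}(Y_i-\E Y_i)$. The difference $|Z_n|-|Z_{kN}|$ has $L^2$ norm at most $N\|g_1\|_2$, so
\[
\limsup_{n\to\infty}\|W_n-U_n\|_2\le\epsilon_N.
\]
We have $\|U_n\|_2\to\sigma_N$, and $U_n\to\mathcal N(0,\sigma_N^2)$ by the classical central limit theorem. Hence, for every real $t$,
\[
\limsup_{n\to\infty}|\sigma_n-\sigma_N|\le\epsilon_N,\qquad
\limsup_{n\to\infty}\big|\E e^{itW_n}-e^{-t^2\sigma_N^2/2}\big|\le|t|\epsilon_N.
\]
The first bound shows that $\sigma_n$ converges to some $\sigma$. Letting $N\to\infty$ in the second gives $W_n\to\mathcal N(0,\sigma^2)$.
\end{proof}

\subsection{Non-degeneracy}
Proposition~\ref{prop:clt} is the central limit theorem with $\lambda,\sigma\ge0$. The two lemmas below exclude the value $0$, and so complete the proof of Theorem~\ref{thm:main}.

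\begin{lem}\label{lem:drift}
The drift $\lambda$ is positive.
\end{lem}

\begin{proof}
Let $n$ be large, and apply Proposition~\ref{prop:link} with $R=n^2$ and $\alpha=1/40$. The number of links among the first $n$ increments is binomial with mean at least $n^{9/10}/2$. Choose $i$ with $n^{4/5}\le2^i<2n^{4/5}$, and let $k=2^i-1$. By the inequalities of Chebyshev and Markov, with probability at least $1/2$ we can write
\[
Z_n=u_0\xi_1u_1\cdots\xi_ku_k,\qquad |u_0|+\dots+|u_k|\le n^2/2,
\]
where $\xi_1,\dots,\xi_k$ are the products of the first $k$ links. Condition on their positions and on the other increments, in such a way that this event holds. Every subproduct $u_r\xi_{r+1}\cdots\xi_{r'}u_{r'}$ then lies in $\B(n^2)$.

We claim that a subproduct with $2^j-1$ links, $j\ge1$, has expected length at least $\frac12(9/5)^j$. Write it as $x\xi y$, where $\xi$ is the middle link. Since $\xi$ is independent of $(x,y)$, Proposition~\ref{prop:link} gives
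\[
\E|x\xi y|\ge\tfrac9{10}\big(\E|x|+\E|y|+1\big),
\]
and the claim follows by induction on $j$. As $9/5>2^{3/4}$, the case $j=i$ yields the unconditional bound $\E|Z_n|\ge\frac14n^{3/5}$. But $\E|Z_n|=\lambda n+O(n^{1/p})$ with $p>2$, so $\lambda>0$.
\end{proof}

\begin{lem}
The constant $\sigma$ is positive.
\end{lem}

\begin{proof}
The support of $\mu$ generates $G$ as a semigroup, so there is $N\ge1$ with $\rho:=\Prob(Z_N\ne\id)<1$. Lemma~\ref{lem:drift} shows that $\rho>0$. Let $(Z'_i)$ be a random walk whose steps have the law of $Z_N$ conditioned on $Z_N\ne\id$. Then $Z_{nN}$ has the law of $Z'_{V_n}$, where $V_n$ is an independent binomial variable with parameters $n$ and $\rho$.

Let $n'=n+\lfloor\sqrt n\rfloor$. By the local de Moivre--Laplace theorem there is $c>0$ such that, for large $n$, both $V_n$ and $V_{n'}$ take each integer value within $\sqrt n$ of $\rho n$ with probability at least $c/\sqrt n$. Hence $Z_{nN}$ and $Z_{n'N}$ can be coupled so as to agree with probability at least $c$. If $\sigma$ were $0$, Proposition~\ref{prop:clt} would give
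\[
\frac{|Z_{nN}|-\lambda nN}{\sqrt n}\to0\qquad\text{and}\qquad\frac{|Z_{n'N}|-\lambda nN}{\sqrt n}\to\lambda N>0
\]
in probability, which is incompatible with this coupling.
\end{proof}

\end{document}
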